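\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\Xbar}{\bar X}

\begin{document}

\title[Algebraic Brauer classes of large order on K3 surfaces]{Algebraic Brauer classes of order $11$, $13$, $17$ and $19$ on K3 surfaces}
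\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $\ell\geq 5$ we determine which $\ell$-groups occur in the algebraic Brauer group of a K3 surface over a number field. The primes that occur are exactly those up to $19$. We also construct K3 surfaces on which an algebraic class of order $11$ obstructs weak approximation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a K3 surface over a number field $k$. Its rational points are expected to be governed by the Brauer--Manin obstruction, so one would like to know which Brauer groups can occur. Write $\Br_0X$ for the image of $\Br k$ in $\Br X$, and $\Br_1X=\ker(\Br X\to\Br\Xbar)$ for the \textit{algebraic Brauer group}. The quotient $\Br X/\Br_0X$ is finite by a theorem of Skorobogatov and Zarhin \cite{SZ}. Its algebraic part is
\begin{equation}\label{eq:HS}
\Br_1X/\Br_0X\cong \HH^1(k,\Pic\Xbar).
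\end{equation}
Since $\Pic\Xbar$ has rank at most $20$, only finitely many groups arise in \eqref{eq:HS}; see \cite[Section~6]{VA}. In particular, no prime larger than $19$ divides the order of such a group.

This bound uses nothing but the rank of the lattice, and it is not clear from the outset how much of it geometry can attain. Here we settle that question for each prime $\ell\geq5$.

\subsection*{Main results}

\begin{thm}[Proposition~\ref{prop:upper} and Theorem~\ref{thm:exist}]\label{thm:A}
Let $\ell\geq5$ be a prime.
\begin{enumerate}
\item For every K3 surface $X$ over a number field, the $\ell$-primary part of $\Br_1X/\Br_0X$ is isomorphic to $(\Z/\ell\Z)^r$, where
\[
r(\ell-1)\leq \rk\Pic\Xbar-1\leq19.
\]
\item For every $r\geq1$ with $r(\ell-1)\leq19$ there are a number field $k$ and a K3 surface $X$ over $k$ with $X(k)\neq\emptyset$ such that
\[
\Br_1X/\Br_0X\cong(\Z/\ell\Z)^r\quad\text{and}\quad \rk\Pic\Xbar=r(\ell-1)+1.
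\]
\end{enumerate}
\end{thm}

Algebraic classes of order $2$ and $3$ are known to occur, see for instance \cite{Bright} and \cite{CN}. So we obtain the full list of primes.

\begin{cor}
A prime $\ell$ divides the order of $\Br_1X/\Br_0X$ for some K3 surface $X$ over some number field if and only if $\ell\leq19$.
\end{cor}

For $\ell=11$ we give a second construction, in which the class can be evaluated at local points.

\begin{thm}[Theorem~\ref{thm:eleven}]\label{thm:B}
There are a number field $K$ and an elliptic curve $E\colon y^2=x^3+ax+b$ over $K$ with the following property. Let $c\in K^\times$ have valuation prime to $11$ at some prime $\mathfrak p\nmid 11$ of good reduction for $E$. Then the K3 surface
\[
X_c\colon\quad y^2=x^3+ax+b+ct^{11}
\]
satisfies $\Br_1X_c/\Br_0X_c\cong\Z/11\Z$, and a generator of this group obstructs weak approximation.
\end{thm}

These results have three limitations. The number fields are not explicit, and we do not know whether they can be taken to be $\Q$. We do not show that the classes of order $13$, $17$ and $19$ obstruct weak approximation. Finally, all our surfaces have rational points, so we do not decide whether an algebraic class of prime order at least $11$ can obstruct the Hasse principle.

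\subsection*{Classes of odd order on K3 surfaces}

Most known Brauer--Manin obstructions on K3 surfaces come from classes of $2$-power order. Ieronymou and Skorobogatov \cite{IS} showed that transcendental classes of order $3$ and $5$ obstruct weak approximation on certain diagonal quartics. Obstructions of order $3$ to the Hasse principle were found by Corn and Nakahara \cite{CN} in the algebraic case, and by Berg and V\'arilly-Alvarado \cite{BVA} in the transcendental case; see also \cite{GLN}. We know of no earlier example of an algebraic class of prime order at least $11$ on a K3 surface over a number field.

\subsection*{Galois actions without automorphisms}

A natural way to make Galois act on a Picard lattice is to twist by an automorphism. This is how Theorem~\ref{thm:B} is proved. It cannot work for $\ell\geq13$, because an automorphism of such an order acts trivially on the Picard lattice; see the remark at the end of Section~\ref{sec:eleven}.

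We use monodromy instead. The lattice we would like to have is the root lattice $A_{\ell-1}$ with its Coxeter element. A root, however, is never orthogonal to an ample class. We remove the roots by passing to a Kneser neighbour \cite{Kneser} of the K3 lattice at an auxiliary prime $q$, which changes nothing at $\ell$. The Coxeter element does not preserve the new lattice, but its product with a suitable isometry of the transcendental part does. This product is the monodromy of a polarised family, and the Galois action survives specialisation to a number field.

\subsection*{Outline}

Section~\ref{sec:prelim} collects the results we use on lattices, periods and specialisation. The upper bound is proved in Section~\ref{sec:upper}. We construct the lattices in Section~\ref{sec:lattice} and the surfaces in Section~\ref{sec:family}. The last section treats the obstruction of order $11$.

\subsection*{Notation and conventions}

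All fields of definition have characteristic $0$, and $\Xbar$ is the base change of $X$ to an algebraic closure. The form on a lattice is written $x\cdot y$, and a \textit{root} is a vector with $x^2=-2$. Root lattices are negative definite. The \textit{K3 lattice} $\Lambda$ is the even unimodular lattice of signature $(3,19)$. An affine equation for an elliptic surface stands for its smooth relatively minimal projective model.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic Brauer groups}

The isomorphism \eqref{eq:HS} comes from the Hochschild--Serre spectral sequence and the vanishing of $\HH^3(k,\bar k^\times)$ for number fields \cite[Section~5.4]{CTS}. The Galois group acts on $\Pic\Xbar$ through a finite group $G$. As $\Pic\Xbar$ is torsion free, inflation gives
\[
\Br_1X/\Br_0X\cong\HH^1(G,\Pic\Xbar).
\]

We will use the following computation repeatedly.

\begin{lem}\label{lem:cyclic}
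Let $\sigma$ be an automorphism of prime order $\ell$ of a finitely generated free abelian group $M$, with $M^\sigma=0$. Then $\rk M=r(\ell-1)$ for some $r$, and
\[
\HH^1(\langle\sigma\rangle,M)\cong M/(\sigma-1)M\cong(M\otimes\Q/\Z)^\sigma\cong(\Z/\ell\Z)^r.
\]
\end{lem}

\begin{proof}
The element $1+\sigma+\dots+\sigma^{\ell-1}$ kills $M$, which gives the first isomorphism. The second holds because $\sigma-1$ is invertible on $M\otimes\Q$. For the third, $M$ is a projective $\Z[\zeta_\ell]$-module of some rank $r$, and $\Z[\zeta_\ell]/(\zeta_\ell-1)=\F_\ell$.
\end{proof}

\subsection{Lattices}

\begin{lem}[{Nikulin \cite[Corollary~1.12.3]{Nikulin}}]\label{lem:nikulin}
Let $A$ be an even negative definite lattice of rank $n\leq19$. If its discriminant group can be generated by fewer than $22-n$ elements, then $A$ embeds primitively in $\Lambda$.
\end{lem}

\begin{lem}\label{lem:spin}
Let $T$ be an indefinite lattice of odd rank at least $3$, let $m\geq1$, and let $q$ be a prime not dividing $2m\det T$. Let $\xi\in\F_q^\times$ be a square. Then there are a non-zero isotropic vector $w\in T/qT$ and an isometry $\tau$ of $T$ such that
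\[
\tau w=\xi w,\qquad (\tau-1)T\subseteq mT,
\]
and $\tau$ lies in the identity component of $\mathrm O(T\otimes\R)$.
\end{lem}

\begin{proof}
The non-degenerate quadratic space $T/qT$ has dimension at least $3$, so it contains a hyperbolic pair $w,w'$. Consider the isometry which multiplies $w$ by $\xi$, multiplies $w'$ by $\xi^{-1}$, and fixes their orthogonal complement. Its spinor norm is the class of $\xi$, which is trivial. It therefore lifts to $\Spin_T(\F_q)$, and by smoothness to $\Spin_T(\Z_q)$.

The group $\Spin_T$ is simply connected and absolutely almost simple, and $\Spin_T(\R)$ is connected and non-compact. By strong approximation \cite[Theorem~7.12]{PR}, some element of $\Spin_T(\Q)$ is close to the chosen lift at $q$, is close to $1$ at the primes dividing $m$, and preserves $T\otimes\Z_p$ for all $p$. We take $\tau$ to be its image in $\mathrm O(T)$.
\end{proof}

Next we recall Kneser's construction \cite{Kneser}. Let $q$ be an odd prime and let $v\in\Lambda/q\Lambda$ be a non-zero isotropic vector. Choose a lift $\tilde v\in\Lambda$ with $\tilde v^2\equiv0\bmod 2q^2$ and put
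\[
\Lambda_v=\{x\in\Lambda : x\cdot v=0\text{ in }\F_q\},\qquad \Lambda(v)=\Lambda_v+\Z\,\tilde v/q.
\]
The \textit{neighbour} $\Lambda(v)$ is even and unimodular, and hence isometric to $\Lambda$. It has the following properties.
\begin{enumerate}
\item[(N1)] It depends only on the line $\F_qv$, and it determines this line.
\item[(N2)] We have $\Lambda(v)\cap\Lambda=\Lambda_v$. Every other element of $\Lambda(v)$ has the form $x/q$, where $x\in\Lambda$ reduces to a non-zero multiple of $v$.
\end{enumerate}

\subsection{Periods}\label{sec:periods}

Let $h\in\Lambda$ be primitive with $h^2>0$. The Torelli theorem and the surjectivity of the period map give the following description \cite[Chapters~6 and~7]{Huy}. Marked complex K3 surfaces on which $h$ is ample have a fine analytic moduli space. It consists of the points $[\omega]\in\PP(h^\perp\otimes\CC)$ with $\omega^2=0$ and $\omega\cdot\bar\omega>0$ that are not orthogonal to any root of $h^\perp$. The Picard lattice of the surface with period $[\omega]$ is $\Lambda\cap\omega^\perp$.

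The quotient of this space by the group of isometries that fix $h$ and are trivial on $\Lambda/3\Lambda$ is quasi-projective. It carries an algebraic universal family of polarised K3 surfaces with level $3$ structure.

\subsection{Specialisation}

The next lemma is standard. The argument goes back to Serre and Terasoma, and was used for K3 surfaces by Ellenberg \cite{Ellenberg}.

\begin{lem}\label{lem:spec}
Let $Y$ be a K3 surface over a finitely generated extension $F$ of $\Q$. There are a K3 surface $X$ over a number field $k$ with $X(k)\ne\emptyset$ and an isometry $\Pic\bar Y\cong\Pic\Xbar$ which identifies the images of the two Galois groups.
\end{lem}

\begin{proof}
Replacing $F$ by the function field of $Y$ does not change the image of Galois, so we may assume that $Y(F)\neq\emptyset$. Spread $Y$ out to a smooth projective family with a section over a smooth integral $\Q$-variety $V$ with function field $F$.

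Consider the representation of $\pi_1(V)$ on $\HH^2(\bar Y,\Z_2(1))$. By Serre's version of Hilbert's irreducibility theorem \cite[Section~10.6]{Serre}, there is a closed point of $V$ whose Galois group has the same image as $\pi_1(V)$. Let $X$ be the fibre over this point.

The Tate conjecture holds for K3 surfaces over finitely generated fields of characteristic $0$ \cite{Andre}. So for both surfaces the geometric Picard group spans the subspace of $\HH^2(\bar Y,\Q_2(1))$ of vectors with finite orbit. Hence the injective specialisation map $\Pic\bar Y\to\Pic\Xbar$ has finite cokernel. In characteristic $0$ this cokernel is torsion free \cite[Proposition~3.6]{MP}, so the map is an isomorphism. The Galois images agree on the Picard groups because they agree on cohomology.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
Let $X$ be a K3 surface over a number field and let $\ell\geq5$ be a prime. The $\ell$-primary part of $\Br_1X/\Br_0X$ is isomorphic to $(\Z/\ell\Z)^r$ with $r(\ell-1)\leq\rk\Pic\Xbar-1$.
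\end{prop}

\begin{proof}
Put $S=\Pic\Xbar$ and let $P$ be a Sylow $\ell$-subgroup of the image of Galois. The group in question injects into $\HH^1(P,S)$.

The module $M=S/S^P$ is torsion free and has no non-zero invariants. Since $S^P$ contains an ample class, $\rk M\leq\rk S-1\leq19$. From $\HH^1(P,S^P)=\Hom(P,S^P)=0$ we get an injection
\[
\HH^1(P,S)\hookrightarrow\HH^1(P,M)\cong(M\otimes\Q/\Z)^P.
\]
We may assume that $M\neq0$.

A non-trivial irreducible rational representation of an $\ell$-group either has dimension $\ell-1$ and a kernel of index $\ell$, or has dimension at least $\ell(\ell-1)\geq20$. So $M\otimes\Q$ is a sum of $s$ representations of the first kind, where $s(\ell-1)=\rk M$. In particular $s\leq4<\ell$. Fewer than $\ell$ subgroups of index $\ell$ cannot cover $P$, so some $\sigma\in P$ acts non-trivially on every summand. It acts on $M$ with order $\ell$, and $M^\sigma=0$. By Lemma~\ref{lem:cyclic},
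\[
(M\otimes\Q/\Z)^P\subseteq(M\otimes\Q/\Z)^\sigma\cong(\Z/\ell\Z)^s.\qedhere
\]
\end{proof}

\section{A neighbour of the K3 lattice}\label{sec:lattice}

Fix a prime $\ell\geq5$ and an integer $r\geq1$ such that $n=r(\ell-1)$ is at most $19$. Thus $r\leq4$ for $\ell=5$, $r\leq3$ for $\ell=7$, and $r=1$ for $11\leq\ell\leq19$. In every case
\[
n\leq18\qquad\text{and}\qquad n+r\leq21.
\]

Let $A_{\ell-1}$ be the lattice of vectors with coordinate sum $0$ in $\Z^{\Z/\ell\Z}$, with the negative of the standard form. Put $A=A_{\ell-1}^{\oplus r}$. Its discriminant group is $(\Z/\ell\Z)^r$, so by Lemma~\ref{lem:nikulin} we may fix a primitive embedding $A\subseteq\Lambda$.

Let $\sigma$ act on each summand of $A$ by the shift $(\sigma x)_i=x_{i+1}$. It is a product of reflections in roots. It therefore extends to an isometry of $\Lambda$ of order $\ell$ which is the identity on $A^\perp$.

The lattice $A^\perp$ has signature $(3,19-n)$, rank greater than $r$, and determinant $\pm\ell^r$. So its form is non-zero modulo $\ell$, and it contains a vector whose square is prime to $\ell$. We add $\ell$ times a large multiple of a positive vector, and divide by the content. This gives a primitive $h\in A^\perp$ with
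\[
h^2>0\qquad\text{and}\qquad \ell\nmid h^2.
\]
Let $T_0=(A\oplus\Z h)^\perp$. It has signature $(2,19-n)$, so it is indefinite of odd rank at least $3$. Let $m$ be three times the index of $A\oplus\Z h\oplus T_0$ in $\Lambda$.

Choose a prime $q\equiv1\bmod\ell$ not dividing $m$, and an element $\xi\in\F_q^\times$ of order $\ell$. We have an orthogonal decomposition into non-degenerate spaces
\[
\Lambda/q\Lambda=A/qA\ \oplus\ \F_qh\ \oplus\ T_0/qT_0.
\]

\begin{lem}\label{lem:v1}
There is an isotropic vector $v_1\in A/qA$ such that $\sigma v_1=\xi v_1$ and $v_1\cdot\delta\neq0$ for every root $\delta$ of $A$.
\end{lem}

\begin{proof}
Take the vector $(\xi^i)_{i\in\Z/\ell\Z}$ in each summand. This is an eigenvector with eigenvalue $\xi$, and it is isotropic because $\xi^2\neq1$. A root of $A$ has the form $e_i-e_j$ in one of the summands. Its product with $v_1$ is $\xi^j-\xi^i\neq0$.
\end{proof}

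The element $\xi$ has odd order, so it is a square. Lemma~\ref{lem:spin} gives a non-zero isotropic $v_2\in T_0/qT_0$ and an isometry $\tau$ of $T_0$, in the identity component of $\mathrm O(T_0\otimes\R)$, with
\[
\tau v_2=\xi v_2\qquad\text{and}\qquad(\tau-1)T_0\subseteq mT_0.
\]
Extend $\tau$ by the identity on $A\oplus\Z h$. The congruence modulo $m$ gives $(\tau-1)\Lambda\subseteq T_0$, so $\tau$ is an isometry of $\Lambda$.

\begin{dfn}
Put $v=v_1+v_2$ and $\Lambda'=\Lambda(v)$. Define the mutually orthogonal primitive sublattices
\[
S=\Lambda'\cap\big((A\oplus\Z h)\otimes\Q\big)\qquad\text{and}\qquad T=\Lambda'\cap(T_0\otimes\Q).
\]
\end{dfn}

\begin{prop}\label{prop:lattice}
The lattice $S$ has signature $(1,n)$, contains $h$ as a primitive vector, and is preserved by $\sigma$. Moreover:
\begin{enumerate}
\item no root of $S$ is orthogonal to $h$;
\item $\HH^1(\langle\sigma\rangle,S)\cong(\Z/\ell\Z)^r$;
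\item $\sigma\tau$ preserves $\Lambda'$, whereas no non-trivial power of $\sigma$ does.
\end{enumerate}
\end{prop}

\begin{proof}
Since $v_2\neq0$, no element of $\Lambda\cap((A\oplus\Z h)\otimes\Q)$ reduces to a non-zero multiple of $v$. By (N2) we find
\[
S=\{x\in\Lambda\cap((A\oplus\Z h)\otimes\Q) : x\cdot v_1=0\}.
\]
The opening assertions follow from this description.

As $A$ is primitive in $\Lambda$, the orthogonal complement of $h$ in $S$ is $\{x\in A: x\cdot v_1=0\}$. It has no roots by Lemma~\ref{lem:v1}. This proves (1).

Both $q$ and $h^2$ are units in $\Z_\ell$, so $S\otimes\Z_\ell=\Z_\ell h\oplus(A\otimes\Z_\ell)$. The group $\HH^1(\langle\sigma\rangle,-)$ of a lattice is killed by $\ell$, and so is unchanged by tensoring with $\Z_\ell$. Now (2) follows from Lemma~\ref{lem:cyclic} applied to $A$.

Finally $\sigma\tau v=\xi v$, while $\sigma^jv=\xi^jv_1+v_2$ is a multiple of $v$ only if $\ell\mid j$. So (3) follows from (N1).
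\end{proof}

\section{A family of K3 surfaces}\label{sec:family}

We keep the notation of the previous section, and from now on we mark K3 surfaces by $\Lambda'$.

\begin{dfn}
Let $\Gamma$ be the group of isometries of $\Lambda'$ which act on $S$ as a power of $\sigma$, and whose restriction to $T\otimes\R$ lies in the identity component of the orthogonal group, preserves $T_0$, and is trivial on $T_0/3T_0$. Let $\rho\colon\Gamma\to\langle\sigma\rangle$ be the restriction to $S$.
\end{dfn}

\begin{lem}\label{lem:gamma}
The homomorphism $\rho$ is surjective. Restriction to $T$ identifies $\Gamma$ with a torsion-free subgroup of finite index in $\mathrm O(T)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:lattice}(3) we have $\sigma\tau\in\Gamma$, and $\rho(\sigma\tau)=\sigma$. An element of $\Gamma$ that is trivial on $T$ equals a power of $\sigma$ on $\Lambda\otimes\Q$, so by the same statement it is the identity. Thus $\Gamma$ embeds in the level $3$ congruence subgroup of $\mathrm{GL}(T_0)$, which is torsion free by Minkowski's lemma.

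An isometry of $T$ in the identity component which is trivial modulo a sufficiently divisible integer extends, by the identity on $S$, to an element of $\Gamma$. So the index is finite.
\end{proof}

Let $D$ be one of the two components of
\[
\{[\omega]\in\PP(T\otimes\CC):\omega^2=0,\ \omega\cdot\bar\omega>0\}.
\]
It has dimension $19-n\geq1$ and lies in no hyperplane. Let $\delta\in\Lambda'$ be a root orthogonal to $h$. By Proposition~\ref{prop:lattice}(1) we have $\delta\notin S=T^\perp$, so $\delta^\perp$ does not contain $D$. These hyperplanes form a locally finite family on $D$. Their complement $D^\circ$ is therefore open, non-empty and connected. The torsion-free group $\Gamma$ acts freely and properly discontinuously on $D^\circ$.

\begin{prop}\label{prop:family}
The quotient $B=\Gamma\backslash D^\circ$ is a smooth connected quasi-projective variety which carries an algebraic family of polarised K3 surfaces. The geometric generic fibre has Picard lattice $S$, and the absolute Galois group of $\CC(B)$ acts on it with image $\langle\sigma\rangle$.
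\end{prop}

\begin{proof}
By Section~\ref{sec:periods} there is a family of marked K3 surfaces over $D^\circ$ on which $h$ is ample. Since $\Gamma$ fixes $h$, it acts on this family by changing the marking. The quotient is an analytic family over $B$.

We check that this family is algebraic. The space $\Gamma\backslash D$ is quasi-projective by Baily--Borel \cite{BB}. The removed hyperplanes fall into finitely many orbits, because the projections of the roots $\delta$ to the dual lattice of $T$ have bounded square. Their image is Zariski closed, so $B$ is quasi-projective.

Let $\Gamma'$ be the normal subgroup of $\Gamma$ acting trivially on $\Lambda'/3\Lambda'$, and put $B'=\Gamma'\backslash D^\circ$. The map from $B'$ to the moduli space with level $3$ structure is algebraic by Borel's theorem \cite{Borel}, so the family over $B'$ is algebraic. The finite group $\Gamma/\Gamma'$ acts on it algebraically, by changing the level structure. This action preserves the polarisation and is free on $B'$. So the family descends to an algebraic family over $B$.

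A very general $[\omega]\in D^\circ$ satisfies $\Lambda'\cap\omega^\perp=S$. Hence $S$ is the Picard lattice of the geometric generic fibre. Galois acts on it through the monodromy
\[
\pi_1(B(\CC))\longrightarrow\Gamma\stackrel{\rho}{\longrightarrow}\langle\sigma\rangle.
\]
The first map is surjective because $D^\circ$ is connected, and the second is surjective by Lemma~\ref{lem:gamma}.
\end{proof}

\begin{thm}\label{thm:exist}
There is a K3 surface $X$ over a number field $k$ with $X(k)\neq\emptyset$ and $\Pic\Xbar\cong S$, such that Galois acts on $S$ with image $\langle\sigma\rangle$. In particular,
\[
\rk\Pic\Xbar=r(\ell-1)+1\qquad\text{and}\qquad\Br_1X/\Br_0X\cong(\Z/\ell\Z)^r.
\]
\end{thm}

\begin{proof}
Consider the generic fibre in Proposition~\ref{prop:family}, the cyclic extension of degree $\ell$ of $\CC(B)$ cut out by the Galois action, and a basis of the geometric Picard lattice, viewed as points of the Picard scheme over this extension. All these data descend to a subfield $F\subseteq\CC(B)$ which is finitely generated over $\Q$.

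The image of the Galois group of $F$ has order at most $\ell$ and contains that of $\CC(B)$. So it equals $\langle\sigma\rangle$. Lemma~\ref{lem:spec} now provides $X$, and its algebraic Brauer group is given by Proposition~\ref{prop:lattice}(2).
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{An obstruction of order $11$}\label{sec:eleven}

Let $\zeta$ be a primitive eleventh root of unity. For a complex elliptic curve $E\colon y^2=x^3+ax+b$ consider the elliptic surface
\[
Y\colon\quad y^2=x^3+ax+b+t^{11}
\]
with its automorphism $\theta\colon t\mapsto\zeta t$. This family was studied by Oguiso and Zhang \cite{OZ}; see also \cite{AST}.

The affine surface is smooth. With $w=1/t$, the equation at infinity is
\[
y^2=x^3+aw^8x+bw^{12}+w.
\]
So $Y$ is a K3 surface, all its fibres are irreducible, and the fibre $F_\infty$ at infinity is cuspidal. The fibre at $t=0$ is $E$. Let $O$ be the zero section.

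\subsection{A section that specialises to a torsion point}

Let $M\subseteq\HH^2(Y,\Z)$ be the orthogonal complement of $O$ and $F_\infty$. The fixed locus of $\theta$ consists of $E$ and two points of $F_\infty$, so it has Euler characteristic $2$. By the Lefschetz formula $\theta$ has trace $0$ on $\HH^2(Y,\Z)$, and hence trace $-2$ on $M$. As $M$ has rank $20$, it follows that $M^\theta=0$. Thus $M$ is a $\Z[\zeta]$-module of rank $2$.

Let $N$ be the Mordell--Weil group of $Y$. Since the fibres are irreducible, there is a $\theta$-equivariant isomorphism \cite{Shioda}
\begin{equation}\label{eq:MW}
N\longrightarrow M\cap\Pic Y,\qquad s\longmapsto D_s=s-O-(s\cdot O+2)F_\infty.
\end{equation}
The right-hand group is primitive in $M$ and is not all of $M$. So $N$ has rank $0$ or $10$.

\begin{lem}\label{lem:rank}
There are algebraic numbers $a$ and $b$ for which $N$ has rank $10$.
\end{lem}

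\begin{proof}
Take $a=b=\lambda$, where $\lambda$ runs through a small disc avoiding $0$ and $-27/4$. The $j$-invariant of $E$ is not constant on this disc. The class of $dx\wedge dt/y$ lies in the $\zeta$-eigenspace $V$ of $\theta$ on $M\otimes\CC$, which has dimension $2$ and is defined over $\Q(\zeta)$. So the period map takes values in $\PP(V)\cong\PP^1(\CC)$.

This map is not constant. Otherwise the surfaces would all be isomorphic by the Torelli theorem. But a projective K3 surface has only countably many automorphisms, and so only countably many curves can occur in their fixed loci.

The period map is therefore open, and its image contains a $\Q(\zeta)$-rational point of $\PP(V)$. The conjugates of such a point span a rational subspace of $M\otimes\CC$ of dimension $10$. Its orthogonal complement in $M$ consists of algebraic classes, so $N\neq0$ for the corresponding $\lambda$. If $\lambda$ is transcendental, we specialise it to an algebraic value. This does not decrease the Picard rank.
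\end{proof}

Fix such $a$ and $b$. By Lemma~\ref{lem:cyclic}, the group $\HH^1(\langle\theta\rangle,N)=N/(\theta-1)N$ has order $11$. Choose a section $s$ which generates it.

\begin{lem}\label{lem:torsion}
The point $P=s(0)\in E(\CC)$ has order $11$.
\end{lem}

\begin{proof}
We have $\sum_i\theta^is=0$ in $N$, and all eleven sections pass through $P$. So $11P=0$.

Put $u=t^{11}$ and let $\mathcal E$ be the elliptic curve $y^2=x^3+ax+b+u$ over $\CC(u)$. Then $N=\mathcal E(\CC(t))$. By inflation, $s$ defines a non-zero class $\eta\in\HH^1(\CC(u),\mathcal E)$. Suppose that $P=0$. We claim that $\eta$ is trivial over every completion of $\CC(u)$.

The places other than $0$ and $\infty$ split in $\CC(t)$, so there the claim is clear. The fibre at infinity is irreducible and additive. So $\mathcal E(\CC((w)))$ is an extension of $\CC$ by the points of a formal group, and is uniquely divisible. Its first cohomology under $\langle\theta\rangle$ therefore vanishes. At $t=0$ the kernel of reduction is uniquely divisible, so
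\[
\HH^1\big(\langle\theta\rangle,\mathcal E(\CC((t)))\big)\cong\Hom(\langle\theta\rangle,E(\CC)).
\]
Our class corresponds to $\theta\mapsto P$, which is zero by assumption. This proves the claim.

Hence $\eta$ lies in the Tate--Shafarevich group of $\mathcal E$. By the theorem of Artin and Grothendieck \cite[Section~4]{Groth}, this group is the Brauer group of the elliptic surface attached to $\mathcal E$. That surface is rational, so the group is zero. This contradicts $\eta\neq0$.
\end{proof}

\subsection{The invariant map}

Let $K$ be a number field which contains $\zeta$, $a$ and $b$, and over which all elements of $N$ are defined. Let $\mathfrak p\nmid11$ be a prime of good reduction for $E$, and let $c\in K^\times$ have valuation prime to $11$ at $\mathfrak p$. Put $L=K(\sqrt[11]{c})$ and
\[
X_c\colon\quad y^2=x^3+ax+b+ct^{11}.
\]
Rescaling $t$ by $\sqrt[11]c$ identifies $X_c$ with $Y$ over $L$. Under this identification, a generator of $\Gal(L/K)$ acts on the divisors of $Y$ defined over $K$ in the same way as $\theta$.

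We will build a cyclic algebra from a Galois orbit of curves and evaluate it at a totally ramified prime. This technique is classical; it is used in \cite{Lyczak} for classes of order $5$ on log K3 surfaces.

\begin{thm}\label{thm:eleven}
We have $\Br_1X_c/\Br_0X_c\cong\Z/11\Z$. This group is generated by a class $\mathcal A$ for which
\[
\inv_{\mathfrak p}\mathcal A\colon X_c(K_{\mathfrak p})\longrightarrow\tfrac1{11}\Z/\Z
\]
is surjective. In particular, $\mathcal A$ obstructs weak approximation on $X_c$.
\end{thm}

\begin{proof}
The geometric Picard group is $\Z O\oplus\Z F_\infty\oplus N$, and Galois acts on it through $\langle\theta\rangle$. This gives the first statement.

The class of the divisor $D_s$ from \eqref{eq:MW} lies in $M$. So there is an $f\in K(Y)^\times$ with
\[
\dv f=\sum_{i=0}^{10}\theta^iD_s=\sum_{i=0}^{10}\theta^is-11\,O-11(s\cdot O+2)F_\infty.
\]
The quotient $\theta^*f/f$ is constant. The function $f$ has neither a zero nor a pole along $E$, and $\theta$ fixes $E$ pointwise, so this constant is $1$. Hence $f$ lies in $K(Y)^\theta=K(x,y)$. We may therefore regard $f$ as a function on $X_c$ defined over $K$.

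Let $\mathcal A=(f,c)_\zeta\in\Br K(X_c)$ be the symbol algebra of degree $11$. On $X_c$ the eleven sections $\theta^is$ form a single prime divisor, whose function field contains $L$. The residue of $\mathcal A$ along it is trivial, since $c$ is an eleventh power in $L$. Along every other prime divisor the valuation of $f$ is divisible by $11$. So $\mathcal A\in\Br X_c$ by purity. The class is algebraic because it is split by $L$.

We evaluate $\mathcal A$ on the fibre $t=0$ of $X_c$, which is again $E$. The restriction $f_0$ of $f$ to this fibre has divisor $11(P)-11(0)$. By Lemma~\ref{lem:torsion}, the equation $z^{11}=f_0$ defines a geometrically connected unramified cover $E'\to E$. After multiplying $f$ by a constant, we may assume that this cover has a rational point above the origin. It is then an isogeny with kernel $\mu_{11}$. Away from $0$ and $P$, its connecting homomorphism
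\[
E(K_{\mathfrak p})\longrightarrow\HH^1(K_{\mathfrak p},\mu_{11})=K_{\mathfrak p}^\times/K_{\mathfrak p}^{\times11}
\]
is given by $Q\mapsto f_0(Q)$.

Since $E$ has good reduction at $\mathfrak p\nmid11$, the image of this homomorphism is the unramified subgroup $\mathcal O_{\mathfrak p}^\times/\mathcal O_{\mathfrak p}^{\times11}$. That subgroup has order $11$, as $\zeta\in K$. The fibres of the homomorphism are open, so each value is attained at a point $Q\neq0,P$. Because $v_{\mathfrak p}(c)$ is prime to $11$, the tame symbol with $c$ maps the unramified subgroup isomorphically onto $\frac1{11}\Z/\Z$. Hence $\inv_{\mathfrak p}\mathcal A$ is surjective.

In particular $\mathcal A$ is not constant, so it generates $\Br_1X_c/\Br_0X_c$. The zero section supplies a rational point of $X_c$. Changing its component at $\mathfrak p$ gives an adelic point which is not orthogonal to $\mathcal A$, so weak approximation fails.
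\end{proof}

\begin{remark}
This construction has no analogue for a prime $\ell\geq13$. A symplectic automorphism of finite order of a complex K3 surface has order at most $8$ \cite[Chapter~15]{Huy}. So an automorphism of order $\ell$ acts non-trivially on the holomorphic $2$-form, and the transcendental lattice has rank at least $\ell-1$. The Picard rank is then at most $23-\ell<\ell-1$, which forces the automorphism to act trivially on the Picard lattice. Thus for $\ell=13$, $17$ and $19$, the Galois actions in Theorem~\ref{thm:exist} are not induced by automorphisms.
\end{remark}

\end{document}
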